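\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{STEP #1}}\par\nopagebreak\noindent}

\begin{document}

\title[A short proof of chaos for the thermostatted Kac model]
{A Short Proof of Propagation of Chaos for the Thermostatted Kac Master Equation}
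\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the thermostatted Kac model, $N$ particles undergo random binary collisions and are driven by a
uniform field, while a Gaussian thermostat holds their energy fixed. Carlen, Mustafa and Wennberg proved
that this model propagates chaos. We give a short proof, which consists of one Gronwall estimate for the
empirical characteristic function. It applies to all chaotic initial data for which the energy per particle
converges in probability to a positive constant.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Boltzmann equation is a closed equation for the distribution of one particle in a gas. It is closed
because two particles about to collide are treated as independent, and a derivation of the equation has to
justify this. Kac~\cite{Kac} did so for a stochastic model whose state is a vector
$\V=(v_1,\dots,v_N)$ of $N\ge2$ real velocities. A collision between particles $j$ and $k$ is the rotation
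$R_{jk}(\theta)$ which replaces $v_j$ and $v_k$ by
\[
v_j'=v_j\cos\theta+v_k\sin\theta,\qquad v_k'=v_k\cos\theta-v_j\sin\theta .
\]
Each pair collides at rate $2/(N-1)$, and the angle is uniformly distributed. With $\langle\,\cdot\,\rangle$
denoting the average over $\theta\in[-\pi,\pi]$, the generator of the collisions is
\begin{equation}\label{eq:K}
\K\Phi(\V)=\frac{2}{N-1}\sum_{j<k}\big\langle \Phi(R_{jk}(\theta)\V)-\Phi(\V)\big\rangle .
\end{equation}
The notion of independence that survives the collisions is an asymptotic one.

\begin{definition}
Let $f$ be a probability measure on $\R$. A sequence of probability measures $W_N$ on $\R^N$ is
\emph{$f$-chaotic} if each $W_N$ is invariant under permutations of the coordinates and, for every fixed $k$,
the law of $(v_1,\dots,v_k)$ under $W_N$ converges weakly to $f^{\otimes k}$ as $N\to\infty$.
\end{definition}

\noindent
Kac showed that chaotic initial data remain chaotic, and that the one-particle limit solves
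$\partial_tf=2(f\circ f-f)$. Here $f\circ f$ is the law of $v\cos\theta+w\sin\theta$ for independent
$v,w,\theta$, with $v,w$ distributed according to $f$ and $\theta$ uniform. Our purpose is to give a short
proof of the corresponding theorem in the presence of a thermostatted force field.

\subsection{The thermostatted Kac master equation}
For $\V\neq0$, define the current and the energy per particle by
\[
J(\V)=\frac1N\sum_{j=1}^Nv_j,\qquad U(\V)=\frac1N\sum_{j=1}^Nv_j^2 ,
\]
and fix a field strength $E\ge0$. Between collisions the velocities now follow
\[
\frac{\dd\V}{\dd t}=\F(\V)=E\Big(\mathbf 1-\frac{J(\V)}{U(\V)}\V\Big),\qquad \mathbf 1=(1,\dots,1).
\]
This defines a Markov process $\V(t)$ with generator $\LL=\F\cdot\nabla+\K$. Its law $W_N(t)$ is governed by the
master equation
\begin{equation}\label{eq:master}
\partial_tW_N+\nabla\cdot(\F W_N)=\K W_N .
\end{equation}
The evolution preserves permutation symmetry. Since $\V\cdot\F(\V)=0$ and the collisions are rotations,
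$U(\V(t))$ is constant along every path. When this constant is close to $u>0$, the expected limit is the
thermostatted Kac equation
\begin{equation}\label{eq:limit}
\partial_tf+E\,\partial_v\Big(\Big(1-\frac{\zeta(t)}{u}v\Big)f\Big)=2(f\circ f-f),
\qquad \zeta(t)=\int_\R v\,f_t(\dd v),
\end{equation}
usually written with $u=1$. It was derived by Wondmagegne~\cite{Wo} under the hypothesis that chaos
propagates, and was studied by Wennberg and Wondmagegne~\cite{WW} and, without angular cutoff, by
Bagland~\cite{Ba}.

Propagation of chaos for \eqref{eq:master} is the main theorem of Carlen, Mustafa and
Wennberg~\cite[Theorem 5.3]{CMW}. Their proof, the only one known to us, develops a method of Bonetto, Carlen,
Esposito, Lebowitz and Marra~\cite{BCELM}. It introduces a second process with a deterministic friction
coefficient, proves quantitative chaos for that process by an expansion in collision trees, propagates its
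sixth moment, bounds its energy from below, and finally compares the two processes path by path. For other
models with a global thermostat, see Cortez and Tossounian~\cite{CT} and Castorrini~\cite{Ca}.

None of these steps is needed here. We compare the empirical characteristic function $G$ of the particles
directly with the characteristic function $g$ of the solution of \eqref{eq:limit}, by means of
\[
d_N(t)=\sup_{\xi\ne0}\frac{\big(\E|G(\V(t),\xi)-g(t,\xi)|^2\big)^{1/2}}{|\xi|}.
\]
The weight $1/|\xi|$ lets this one quantity control both sources of correlation. The collision term is
Lipschitz with respect to it, and the error in the current, which drives the thermostat, is recovered by
letting $\xi\to0$. Because the supremum is outside the expectation, the randomness of the collisions need
only be estimated at one frequency at a time. The outcome is a closed Gronwall inequality for $d_N$.
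It yields the theorem of \cite{CMW} under weaker hypotheses: no initial rate of chaos, no density and no
moment beyond the energy is required.

The ingredients have a history. The Fourier form of the collision term is due to Bobylev~\cite{Bo}, and $d_N$ is
a mean square version of the distances of Gabetta, Toscani and Wennberg~\cite{GTW}. Fourier methods are applied to
the limit equation in \cite{WW,Ba}. Treating the empirical measure as an approximate solution of the
limit equation, and then using stability, is an idea going back to Gr\"unbaum~\cite{Gr}. It was made quantitative
by Mischler and Mouhot~\cite{MM}, who use Fourier distances for Maxwell molecules, and, with martingale
estimates, by Norris~\cite{No}. The splitting of the friction coefficient in \eqref{eq:force} below is the one used in
\cite{BCELM,CMW}. Our contribution is the observation that $d_N$ closes the estimate for \eqref{eq:master}.
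No result from these papers is used in the proofs.

The paper is arranged as follows. Section~\ref{sec:limit} puts \eqref{eq:limit} in Fourier form and, for
completeness, constructs its solution. Section~\ref{sec:compare} contains the estimate for $d_N$. In
Section~\ref{sec:chaos} we deduce propagation of chaos and recover the theorem of \cite{CMW}.

\section{The limit equation}\label{sec:limit}

\noindent
A \emph{solution} of \eqref{eq:limit} will mean a weakly continuous family $(f_t)_{t\ge0}$ of probability
measures with $\int v^2f_t(\dd v)\le u$, which satisfies the equation when tested against $C^1$ functions of $v$
that are bounded and have bounded derivative. Dividing the velocities and $E$ by $\sqrt u$ preserves the form of
both \eqref{eq:master} and \eqref{eq:limit}, and replaces $u$ by $1$. In this section and the next we
therefore take $u=1$, so that $|\zeta|\le1$.

Let $g(t,\xi)=\int e^{i\xi v}f_t(\dd v)$. Weak continuity and the bound on the second moment make $\zeta$, $g$ and
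$\partial_\xi g$ continuous. Testing \eqref{eq:limit} against $e^{i\xi v}$ then shows that $g$ is $C^1$ and that
\begin{equation}\label{eq:fourier}
\partial_tg=(iE\xi-2)g-E\zeta\,\xi\,\partial_\xi g+2B(g),
\end{equation}
where
\[
B(g)(\xi)=\big\langle g(\xi\cos\theta)\,g(\xi\sin\theta)\big\rangle .
\]
This is all that Section~\ref{sec:compare} uses. The existence of a solution is known for the data considered in
\cite{WW}. We include a proof, which follows the usual route of solving for the current first
(cf.~\cite{BCELM,CMW}) and then iterating Duhamel's formula, as Wild did~\cite{Wi}.

\begin{proposition}\label{prop:exist}
If $f_0$ is a probability measure with $\int v^2f_0(\dd v)\le1$, then \eqref{eq:limit} has a solution starting
from $f_0$. If $f_0$ has a density, so does $f_t$.
\end{proposition}

\begin{proof}
Define $\zeta$ by
\begin{equation}\label{eq:riccati}
\zeta'=E(1-\zeta^2)-2\zeta,\qquad \zeta(0)=\int v\,f_0(\dd v).
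\end{equation}
The right side equals $\mp2$ at $\zeta=\pm1$, so $\zeta$ stays in $[-1,1]$. Let $S_{t,s}$ be the affine flow of
$\dot v=E(1-\zeta(t)v)$, acting on measures by push-forward. Let $X$ be the set of weakly continuous families
$h=(h_t)_{t\ge0}$ of probability measures with second moments at most $1$. It is complete for the distance
$\sup_te^{-6t}|h_t-\tilde h_t|_{TV}$. For $h\in X$ put
\[
(\T h)_t=e^{-2t}S_{t,0}f_0+2\int_0^te^{-2(t-s)}S_{t,s}(h_s\circ h_s)\,\dd s .
\]
Then $p=\T h$ is a weakly continuous family of probability measures with finite second moments. Differentiation
shows that
\[
\partial_tp+E\,\partial_v\big((1-\zeta v)p\big)=2(h\circ h-p),
\]
where $v$ and $v^2$ are also admissible test functions (for almost every $t$). The measure $h_t\circ h_t$ has mean
zero and the same second moment as $h_t$. Hence the mean $m$ of $p$ solves the linear equation
$m'=E(1-\zeta m)-2m$, which forces $m=\zeta$. The second moment $q$ of $p$ then satisfies
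\[
q'\le 2E\zeta(1-q)+2(1-q),\qquad q(0)\le 1,
\]
so $q\le1$. Thus $\T$ maps $X$ into $X$. Since $|h_s\circ h_s-\tilde h_s\circ \tilde h_s|_{TV}\le2|h_s-\tilde h_s|_{TV}$ and
$4\int_0^te^{-2(t-s)}e^{6s}\dd s\le\frac12e^{6t}$, it is a contraction. Its fixed point has mean $\zeta$, and so
solves \eqref{eq:limit}. If $f_0$ has a density, the families of densities form a nonempty closed subset of $X$
which is invariant under $\T$, and this subset contains the fixed point.
\end{proof}

\section{Comparison of the characteristic functions}\label{sec:compare}

\noindent
The empirical characteristic function of $\V$ is
\[
G(\V,\xi)=\frac1N\sum_{j=1}^Ne^{i\xi v_j}.
\]
To measure the size of the jumps of a complex function $\Phi(\V)$, set
\[
\Gamma(\Phi)=\frac{2}{N-1}\sum_{j<k}\big\langle|\Phi(R_{jk}(\theta)\V)-\Phi(\V)|^2\big\rangle .
\]
Expanding the square gives
\begin{equation}\label{eq:square}
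\LL|\Phi|^2=2\operatorname{Re}\big(\overline\Phi\,\LL\Phi\big)+\Gamma(\Phi).
\end{equation}
The following lemma says that $G$ nearly solves \eqref{eq:fourier} and that its jumps are small.

\begin{lemma}\label{lem:generator}
For all $\V\ne0$ and $\xi\in\R$,
\begin{equation}\label{eq:LG}
\LL G=(iE\xi-2)G-E\frac JU\,\xi\,\partial_\xi G+2B(G)+r,
\end{equation}
where
\begin{equation}\label{eq:errors}
|r|\le\frac{4|\xi|\sqrt{2U}}{N},\qquad\text{and moreover}\qquad \Gamma(G)\le\frac{8\xi^2U}{N}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives $\F\cdot\nabla G=iE\xi G-E(J/U)\xi\,\partial_\xi G$. For the collisions, put
$b_{jk}=\langle e^{i\xi(v_j\cos\theta+v_k\sin\theta)}\rangle$. Let $b_{\rm off}$ and $b_{\rm diag}$ be the averages of
$b_{jk}$ over the ordered pairs with $j\ne k$ and with $j=k$, respectively. A collision of $j$ and $k$ has
$\langle e^{i\xi v_j'}\rangle=b_{jk}$ and $\langle e^{i\xi v_k'}\rangle=b_{kj}$, so
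\[
\K G=2b_{\rm off}-2G,\qquad\text{while}\qquad
B(G)=\frac1{N^2}\sum_{j,k}b_{jk}=\Big(1-\frac1N\Big)b_{\rm off}+\frac1Nb_{\rm diag}.
\]
This is \eqref{eq:LG} with $r=\frac2N(b_{\rm off}-b_{\rm diag})$. Now $|b_{jk}-1|\le|\xi|(v_j^2+v_k^2)^{1/2}$, and
$v_j^2+v_k^2$ has average $2U$ over either set of pairs. By the Cauchy--Schwarz inequality, both $b_{\rm off}$ and
$b_{\rm diag}$ lie within $|\xi|\sqrt{2U}$ of $1$, which gives the bound on $r$. Finally,
\[
|G(R_{jk}(\theta)\V,\xi)-G(\V,\xi)|^2\le\frac{2\xi^2}{N^2}\big((v_j'-v_j)^2+(v_k'-v_k)^2\big)
=\frac{4\xi^2}{N^2}(1-\cos\theta)(v_j^2+v_k^2).
\]
Averaging over $\theta$ and using $\sum_{j<k}(v_j^2+v_k^2)=N(N-1)U$ gives the bound on $\Gamma(G)$.
\end{proof}

Write $\|Y\|=(\E|Y|^2)^{1/2}$, the expectation being over both the initial velocities and the collisions.
Given a solution of \eqref{eq:limit} with characteristic function $g$, recall that
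\[
d_N(t)=\sup_{\xi\ne0}\frac{\|G(\V(t),\xi)-g(t,\xi)\|}{|\xi|}.
\]
The central estimate of the paper is the following.

\begin{theorem}\label{thm:estimate}
Suppose that $0<U\le2$ almost surely, where $U=U(\V(0))$. Then for every solution of \eqref{eq:limit} with $u=1$,
every $N\ge2$ and every $t\ge0$,
\begin{equation}\label{eq:estimate}
d_N(t)^2\le e^{Ct}\Big(d_N(0)^2+\|U-1\|^2+\frac1N\Big),\qquad C=7E+20 .
\end{equation}
\end{theorem}

\begin{proof}
We abbreviate $d=d_N(t)$ and omit the arguments $t$ and $\V(t)$ when they are clear. Note that
\[
|J|\le\sqrt U,\qquad |\partial_\xi G|\le\sqrt U,\qquad |G-g|\le|G-1|+|g-1|\le3|\xi| .
\]
In particular $d\le3$.

\step{1}
We first bound the two nonlinear terms by $d$. Since $|G|,|g|\le1$, Minkowski's inequality gives
\begin{equation}\label{eq:collision}
\|B(G)(\xi)-B(g)(\xi)\|\le\big\langle|\xi\cos\theta|+|\xi\sin\theta|\big\rangle\,d\le2|\xi|\,d .
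\end{equation}
As $\xi\to0$ we have $(G-g)/\xi\to i(J-\zeta)$ boundedly, whence $\|J-\zeta\|\le d$. Writing
$\zeta-J/U=(\zeta-J)+J(U-1)/U$, we obtain
\begin{equation}\label{eq:force}
\Big\|\Big(\zeta-\frac JU\Big)\partial_\xi G\Big\|\le\big\|\sqrt U\,(\zeta-J)\big\|+\|U-1\|\le2d+\|U-1\| .
\end{equation}

\step{2}
Next we follow a characteristic of \eqref{eq:fourier}. Fix $\xi_0\ne0$ and let
\[
\xi_t=\xi_0\exp\Big(E\int_0^t\zeta(s)\,\dd s\Big),\qquad
Z(t,\V)=\frac{G(\V,\xi_t)-g(t,\xi_t)}{\xi_t}.
\]
Since $\dot\xi_t=E\zeta\xi_t$, equations \eqref{eq:fourier} and \eqref{eq:LG} give
\[
(\partial_t+\LL)Z=(iE\xi_t-2-E\zeta)Z+H,
\]
where
\[
H=E\Big(\zeta-\frac JU\Big)\partial_\xi G+\frac{2B(G)-2B(g)+r}{\xi_t}
\]
and all functions of $\xi$ are evaluated at $\xi_t$. By \eqref{eq:errors}, \eqref{eq:collision} and \eqref{eq:force},
\[
\|H\|\le(2E+4)d+E\|U-1\|+\frac8N,\qquad \Gamma(Z)\le\frac{16}N .
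\]

\step{3}
The function $Z$ is $C^1$, the process stays in a bounded set, and $\F$ and the total jump rate are bounded. We may
therefore apply Dynkin's formula to $|Z|^2$. In view of \eqref{eq:square}, the imaginary coefficient $iE\xi_t$ drops out,
and with $\|Z\|\le d$ we find
\begin{align*}
\frac{\dd}{\dd t}\|Z(t,\V(t))\|^2
&=-2(2+E\zeta)\|Z\|^2+2\operatorname{Re}\E\big(\overline ZH\big)+\E\,\Gamma(Z)\\
&\le2Ed^2+2d\Big((2E+4)d+E\|U-1\|+\frac8N\Big)+\frac{16}N\\
&\le C\,y(t),
\end{align*}
where $y(t)=d_N(t)^2+\|U-1\|^2+1/N$. Integrate in time and take the supremum over $\xi_0$. For each $t$ the map
$\xi_0\mapsto\xi_t$ is a bijection of $\R\setminus\{0\}$, so this supremum of $\|Z(t,\V(t))\|$ is $d_N(t)$. In
particular $y$ is lower semicontinuous, as well as bounded, and
\[
y(t)\le y(0)+C\int_0^ty(s)\,\dd s .
\]
Gronwall's lemma gives \eqref{eq:estimate}.
\end{proof}

\section{Propagation of chaos for the master equation \texorpdfstring{\eqref{eq:master}}{}}\label{sec:chaos}

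\noindent
It remains to check that $d_N(0)\to0$ for chaotic data, and that $d_N(t)\to0$ implies chaos at time $t$. Both
are instances of the standard link between chaos and convergence of the empirical
measure~\cite[Proposition 2.2]{Sz}, and both can be verified directly in a few lines.

\begin{theorem}\label{thm:main}
Let $W_N(0)$ be an $f_0$-chaotic sequence of probability measures on $\R^N\setminus\{0\}$, and suppose that
$U(\V(0))$ converges in probability to a constant $u>0$. Then \eqref{eq:limit} has exactly one solution $(f_t)$
starting from $f_0$, and $W_N(t)$ is $f_t$-chaotic for every $t\ge0$.
\end{theorem}

\begin{proof}
By scaling, take $u=1$. Conditioning on the symmetric event $\{U\le2\}$ changes the law of the process by at most
$2\prob(U>2)\to0$ in total variation, and so affects neither the hypotheses nor the conclusion. We may thus assume
$U\le2$, and then $\|U-1\|\to0$. By symmetry $\E v_1(0)^2=\E U\to1$, so $\int v^2f_0(\dd v)\le1$ by Fatou's lemma.
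Hence a solution exists by Proposition~\ref{prop:exist}. Let $(f_t)$ be any solution.

Let $P(x)=f_0((-\infty,x])$, and let $P_N(x)$ be the proportion of indices $j$ with $v_j(0)\le x$. Integration by
parts gives
\[
G(\V(0),\xi)-g(0,\xi)=-i\xi\int_\R e^{i\xi x}\big(P_N(x)-P(x)\big)\dd x,
\]
and therefore
\[
d_N(0)\le\int_\R\|P_N(x)-P(x)\|\,\dd x .
\]
At each continuity point of $P$, the convergence of the first two marginals gives $\E P_N(x)\to P(x)$ and
$\E P_N(x)^2\to P(x)^2$, so the integrand tends to zero. By Chebyshev's inequality it is at most
$\min(1,2/x^2)$. Thus $d_N(0)\to0$, and Theorem~\ref{thm:estimate} shows that $d_N(t)\to0$ for every $t$.

Now fix $k$ and $\xi_1,\dots,\xi_k\in\R$. The product $\prod_lG(\V(t),\xi_l)$ is the average of
$\exp(i\sum_l\xi_lv_{j_l}(t))$ over all $k$-tuples $(j_1,\dots,j_k)$. By symmetry, the tuples with distinct entries all
contribute the same expectation, and the others make up a fraction at most $k^2/(2N)$ of the total. Since $|G|,|g|\le1$,
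it follows that
\begin{equation}\label{eq:marginal}
\bigg|\,\E\exp\Big(i\sum_{l=1}^k\xi_lv_l(t)\Big)-\prod_{l=1}^kg(t,\xi_l)\bigg|
\le\frac{k^2}{N}+d_N(t)\sum_{l=1}^k|\xi_l|\longrightarrow0 .
\end{equation}
By L\'evy's continuity theorem, $W_N(t)$ is $f_t$-chaotic. This also identifies $f_t$ as the limit of the first
marginals, so the solution is unique.
\end{proof}

We now specialize to the setting of \cite[Theorem 5.3]{CMW}.

\begin{corollary}\label{cor:CMW}
Let $W_N(0)$ be symmetric probability densities on $\R^N$ whose marginals $f_k^N$ satisfy
\begin{equation}\label{eq:CMW}
\Big|\int_{\R^k}\phi\,\big(f_k^N-(f_1^N)^{\otimes k}\big)\Big|\le C_0\frac kN\|\phi\|_\infty
\end{equation}
for all $k\le N$ and all bounded continuous $\phi$. Suppose that $f_1^N\to f_0$ weakly, that
$\int v^2f_1^N\to u>0$, and that $m_N=\int v^6f_1^N$ is bounded or, more generally, $o(\sqrt N)$. Then for every
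$t\ge0$ and every bounded continuous $\phi$ on $\R^2$,
\[
\lim_{N\to\infty}\E\,\phi(v_1(t),v_2(t))=\int_{\R^2}\phi(v,w)\,f_t(\dd v)f_t(\dd w),
\]
where $(f_t)$ is the solution of \eqref{eq:limit} starting from $f_0$.
\end{corollary}

\begin{proof}
The data are $f_0$-chaotic by \eqref{eq:CMW}, and $\E U\to u$. The function $\rho=f_2^N-f_1^N\otimes f_1^N$ satisfies
$\int|\rho|\le2C_0/N$ by \eqref{eq:CMW}, and $\int|vw|^3|\rho|\le2m_N$ by the Cauchy--Schwarz inequality. H\"older's
inequality then gives
\[
\operatorname{Var}U\le\frac1N\int v^4f_1^N+\int v^2w^2|\rho|
\le\frac{m_N^{2/3}}{N}+(2m_N)^{2/3}\Big(\frac{2C_0}{N}\Big)^{1/3}\longrightarrow0 .
\]
So $U\to u$ in probability, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The corollary spells out what is implicit in the statement in \cite{CMW}. There, the convergence of $f_1^N$ and the
normalization $u=1$ enter through the limit $f$. (If $m_N$ is bounded, the energies converge to $\int v^2f_0$
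automatically.) The sixth moment is only said to be finite, but $m_N=o(\sqrt N)$ is what makes the error bound of
\cite[Theorem 4.6]{CMW} tend to zero.

Finiteness for each $N$ would indeed not be enough. Let $E>0$, let $\gamma$ be the standard Gaussian density, and take
the velocities independent with density $(1-\frac1N)\gamma(v)+\frac1N\gamma(v-\sqrt N)$. The number $M$ of velocities drawn
from the second component is asymptotically Poisson with mean $1$. Given $M=n$, the data are $\gamma$-chaotic and
$U\to1+n$. By Theorem~\ref{thm:main}, the two-particle marginal at time $t$ tends to a Poisson mixture of the measures
$f_t^{(n)}\otimes f_t^{(n)}$, where $f^{(n)}$ solves \eqref{eq:limit} with $u=1+n$. The currents solve
$\zeta'=E(1-\zeta^2/u)-2\zeta$ with $\zeta(0)=0$, and so are strictly increasing in $n$ for $t>0$. The mixture is
therefore not a product.
\end{remark}

\begin{remark}
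The proof also gives rates. For product data $f_0^{\otimes N}$, with $f_0$ a density of second moment $1$ and finite
fourth moment, each of $\prob(U>2)$, $\|U-1\|^2$ and $d_N(0)^2$ is $O(1/N)$, the last two also after conditioning on
$\{U\le2\}$. By \eqref{eq:estimate} and \eqref{eq:marginal}, the characteristic function of each marginal then converges
at the rate $N^{-1/2}$, locally uniformly in time and frequency.
\end{remark}

\end{document}
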